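\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exact tails and John--Nirenberg constants for dyadic BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact bound for the distribution function on the unit ball of dyadic BMO, at every level and in every dimension. This gives both best constants in the classical weak form of the John--Nirenberg inequality. For the $L^p$-based norm, $p>1$, we show that a geometric staircase determines the John--Nirenberg constant in all high dimensions if and only if $p<3$. The inequalities hold on arbitrary $\alpha$-trees and come from a single family of $\alpha$-concave functions.
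\end{abstract}
\maketitle

\section{Notation and main results}

Let $Q=(0,1)^n$. We write $\av{\vf}{J}$ for the mean of $\vf$ over a set $J$ and put
\[
\Delta_{p,J}(\vf)=\av{|\vf-\av{\vf}{J}|^p}{J},\qquad
\|\vf\|_{\BMO^{d,p}}=\sup_J\Delta_{p,J}(\vf)^{1/p},
\]
where $J$ runs over the dyadic subcubes of $Q$. The index $p$ is dropped from the norm when $p=2$. Nothing is lost by working on one cube: our estimates are local, and our examples extend periodically to $\mathbb R^n$ with the same norm.

Throughout, $0<\alpha\le1/2$; the dyadic case corresponds to $\alpha=2^{-n}$. Set
\[
s=\sqrt\alpha,\quad D=\frac1s-s,\quad L=\frac1s+s,\quad A=\frac{\alpha}{1-\alpha},\quad h=\log\frac1\alpha,\quad \ve_0^\alpha=\frac hD.
\]
Slavin and Vasyunin obtained the sharp integral form of the John--Nirenberg inequality \cite{jn} in this setting.

\begin{theorem}[\cite{sv}]\label{old}
Let $\alpha=2^{-n}$. If $\|\vf\|_{\BMO^d}\le\ve<\ve_0^\alpha$, then
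\[
\av{e^{\vf-\av{\vf}{Q}}}{Q}\le\frac{1-\alpha}{e^{s\ve}-\alpha e^{\ve/s}}.
\]
Both the bound and the threshold $\ve_0^\alpha$ are sharp.
\end{theorem}

The original inequality of John and Nirenberg concerns the measure of level sets, which Theorem~\ref{old} does not determine. We compute it exactly. Define continuous decreasing functions $W$ and $V$ on $[0,\infty)$ by
\[
W(\lambda)=\begin{cases}
\min\{1,\lambda^{-2}\},&0\le\lambda\le L,\\[2pt]
\dfrac{16\alpha}{(4+(\lambda-D)^2)^2},&L\le\lambda\le D+2,\\[8pt]
\alpha W(\lambda-D),&\lambda\ge D+2,
\end{cases}
\qquad
V(\lambda)=\begin{cases}
1-\lambda/L,&0\le\lambda\le s,\\[2pt]
\dfrac1{1+\lambda^2},&s\le\lambda\le1/s,\\[8pt]
\alpha V(\lambda-D),&\lambda\ge1/s.
\end{cases}
\]

\begin{theorem}\label{main}
Let $n\ge1$, $\alpha=2^{-n}$, and $\lambda\ge0$. Then
\[
\max\big|\{|\vf-\av{\vf}{Q}|\ge\lambda\}\big|=W(\lambda),\qquad
\max\big|\{\vf-\av{\vf}{Q}\ge\lambda\}\big|=V(\lambda),
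\]
where both maxima are over all $\vf$ with $\|\vf\|_{\BMO^d}\le1$, and both are attained.
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha=2^{-n}$. For every non-constant $\vf\in\BMO^d$ and every $\lambda\ge0$,
\[
\big|\{|\vf-\av{\vf}{Q}|\ge\lambda\}\big|\le e^{\ve_0^\alpha}\exp\Big(-\frac{\ve_0^\alpha\,\lambda}{\|\vf\|_{\BMO^d}}\Big).
\]
No larger rate of decay is possible, whatever the factor in front. At this rate, the factor $e^{\ve_0^\alpha}$ cannot be lowered.
\end{corollary}

The upper bounds hold in a stronger form on the trees introduced in \cite{sv}.

\begin{definition}
An $\alpha$-tree on a probability space $(X,\mu)$ is a family $\T=\bigcup_{m\ge0}\T_m$, where $\T_0=\{X\}$ and $\T_{m+1}$ is obtained by partitioning each $J\in\T_m$, up to null sets, into children of measure at least $\alpha\mu(J)$. The family is required to differentiate $L^1(\mu)$. A function is $\T$-simple if it is constant on the elements of some $\T_m$. The norms of $\BMO^p(\T)$ and $\BMO(\T)=\BMO^2(\T)$ are defined as above, with $\mu$-averages over $J\in\T$.
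\end{definition}

\begin{theorem}\label{tree}
Let $\T$ be an $\alpha$-tree and $\|\vf\|_{\BMO(\T)}\le1$. If $\lambda\ge1$ and $E$ is a set of positive measure with $\av{|\vf-\av{\vf}{X}|}{E}\ge\lambda$, then
\begin{equation}\label{sets}
\mu(E)\le W(\lambda)\,\Delta_{2,X}(\vf).
\end{equation}
This remains true for functions with values in any Banach space. For real $\vf$ we also have $\mu\{\vf-\av{\vf}{X}\ge\lambda\}\le V(\lambda)$ for all $\lambda\ge0$.
\end{theorem}

In particular, $W$ also bounds the distribution function of the tree maximal function of $|\vf-\av{\vf}{X}|$. In the dyadic case \eqref{sets} is attained for every $\lambda\ge1$ and every positive value of $\Delta_{2,X}(\vf)\le1$. The estimate behind Theorem~\ref{tree} also yields the inequality of Theorem~\ref{old}; see Remark~\ref{recover}.

Our second subject is the dependence of Theorem~\ref{old} on the choice of norm. Let $\ve_0^d(n,p)$ be the supremum of those $\ve$ for which $\av{e^{\vf-\av{\vf}{Q}}}{Q}$ is bounded on the ball $\|\vf\|_{\BMO^{d,p}}\le\ve$. The staircase that is extremal in \cite{sv} has $\BMO^{d,p}$ norm $S_p(2^{-n})$, where
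\[
S_p(\alpha)=h\Big((1-\alpha)\sum_{k\ge0}\alpha^k|k-A|^p\Big)^{1/p}.
\]
Thus $S_2(\alpha)=\ve_0^\alpha$, and one might expect that $\ve_0^d(n,p)=S_p(2^{-n})$ for other $p$. In high dimensions this breaks down exactly at $p=3$.

\begin{theorem}\label{pdyadic}
If $1<p<3$, then $\ve_0^d(n,p)=S_p(2^{-n})$ for all sufficiently large $n$. If $p\ge3$, then $\ve_0^d(n,p)<S_p(2^{-n})$ for all sufficiently large $n$, and
\[
1-\frac{\ve_0^d(n,p)}{S_p(2^{-n})}=2^{-2n/(p-2)+O(\log n)}.
\]
Consequently, $\ve_0^d(n,p)\sim n2^{-n/p}\log2$ as $n\to\infty$, for every $p>1$.
\end{theorem}

Unlike Theorem~\ref{main}, this result leaves low dimensions open, and it does not give the exact constant for $p\ge3$. Its positive part again has a version for trees.

\begin{theorem}\label{ptree}
For every $p>1$ there are $\alpha_p,C_p>0$ with the following property. Let $\alpha\le\alpha_p$, and suppose that
\[
\ve<S_p(\alpha)\ \text{ if }p<3,\qquad \ve<S_p(\alpha)\big(1-\alpha^{2/(p-2)}h^{C_p}\big)\ \text{ if }p\ge3.
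\]
Then $\av{e^{\vf-\av{\vf}{X}}}{X}\le C(\alpha,p,\ve)$ whenever $\T$ is an $\alpha$-tree and $\|\vf\|_{\BMO^p(\T)}\le\ve$.
\end{theorem}

We now describe the earlier work. For BMO defined by all subintervals of an interval, Vasyunin and Volberg \cite{vv} found the exact tail. It equals $1$, $\lambda^{-2}$, and $e^{2-\lambda}/4$ on $[0,1]$, $[1,2]$, and $[2,\infty)$, respectively; this is the formal limit of $W$ as $\alpha\to1$. The problem of finding the sharp weak-form constants for dyadic spaces is raised by Ivanisvili, Stolyarov, Vasyunin, and Zatitskiy in \cite{isvz}. Theorem~\ref{old} gives a tail of order $\lambda e^{-\ve_0^\alpha\lambda}$. The sharp rearrangement theorem of Stolyarov, Vasyunin, and Zatitskiy \cite{svz}, combined with \cite{vv}, gives the smaller rate $2/L$. Closest to our result is the Bellman function of Os\c{e}kowski, Slavin, and Vasyunin \cite{osv} for the mean of the dyadic maximal function. It is quasi-periodic with the same step $D$ and implies decay at the critical rate, but it does not give the exact tail.

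On an interval, the John--Nirenberg constant of $\BMO^p$ was found by Korenovskii \cite{kor} for $p=1$, by Slavin and Vasyunin \cite{sv0} for $p=2$, and in \cite{s,sv2} for the other $p>1$. From \cite{s} we take the idea of bounding the oscillation from below where the $A_\infty$ characteristic of $e^\vf$ is attained. From \cite{sv} we take $\alpha$-concavity, the corresponding induction, and the staircase. For BMO over all cubes, a dimension-free inequality was recently obtained in \cite{free}; the dyadic constants, in contrast, decay exponentially.

Section~\ref{tools} constructs a family of $\alpha$-concave functions on the region under a convex curve. In Section~\ref{weak} the curve is a parabola, and we prove Theorems~\ref{tree} and~\ref{main} and Corollary~\ref{cor}. In Section~\ref{pp} it is the exponential, and we prove Theorems~\ref{ptree} and~\ref{pdyadic}.

\section{Technical tools}\label{tools}

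Let $\omega$ be a strictly convex differentiable function on $\mathbb R$, and let
\[
\Omega=\{x:x_2\le\omega(x_1)\},\qquad K=\{x:x_2\ge\omega(x_1)\},\qquad P_t=(t,\omega(t)).
\]
As in \cite{sv}, a function $B$ on $\Omega$ is called $\alpha$-concave if
\begin{equation}\label{conc}
B(x)\ge\beta B(y)+(1-\beta)B(y')
\end{equation}
whenever $x,y,y'\in\Omega$, $x=\beta y+(1-\beta)y'$, and $\alpha\le\beta\le1-\alpha$. The first lemma is due to Slavin and Vasyunin \cite[Section 2]{sv}; we recall the argument because our domain is more general.

\begin{lemma}\label{ind}
Let $\vf,\psi$ be $\T$-simple and suppose that $x_J:=(\av{\vf}{J},\av{\psi}{J})\in\Omega$ for all $J\in\T$. If $B$ is $\alpha$-concave, then $\av{B(\vf,\psi)}{X}\le B(x_X)$.
\end{lemma}

\begin{proof}
Let $x=\sum_{i=1}^m\beta_iy^i$ be a convex combination with $m\ge2$, all $\beta_i\ge\alpha$, and $x,y^i\in\Omega$. The points $r^i=(x-\beta_iy^i)/(1-\beta_i)$ satisfy $x=\sum\frac{1-\beta_i}{m-1}r^i$. Since the complement of $\Omega$ is convex, some $r^i$ lies in $\Omega$, and then $B(x)\ge\beta_iB(y^i)+(1-\beta_i)B(r^i)$. The point $r^i$ is a convex combination of the other $y^j$ with weights at least $\alpha$. By induction on $m$, $B(x)\ge\sum\beta_iB(y^i)$. Apply this to each generation of the tree.
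\end{proof}

Fix $z\le z'$. Let $\ell$ be the affine function whose graph passes through $P_z$ and $P_{z'}$, or is tangent at $P_z$ if $z=z'$. Put
\[
G(x)=x_2-\ell(x_1),\qquad g(t)=G(P_t)=\omega(t)-\ell(t).
\]
Thus $g\le0$ on $[z,z']$ and $g>0$ elsewhere.

\begin{lemma}\label{B}
There is an $\alpha$-concave function $B$ on $\Omega$ such that
\begin{enumerate}
\item $B(x)=G(x)$ for $x_1\ge z$, and $B(x)\le0$ for $x_1\le z'$;
\item $B(x)\ge\min\{0,G(x),-AG(Y)\}$ whenever $Y\in K$ and $(1-\alpha)x+\alpha Y\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_u(x)=x_2-\omega(u)-\omega'(u)(x_1-u)$. This affine function is non-negative on $K$ and vanishes at $P_u$. For $u<z$ and $v>z'$, choose $\gamma\in(0,1)$ so that $\gamma\omega'(u)+(1-\gamma)\omega'(v)$ is the slope of $\ell$. Then
\begin{equation}\label{split}
G=\gamma\Lambda_u+(1-\gamma)\Lambda_v-\kappa
\end{equation}
for a constant $\kappa$, and evaluation at $P_z$ shows that $\kappa\ge0$. Define
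\[
\pi_{u,v}=\gamma\Lambda_u+A\kappa,\qquad U=\min\Big\{0,\ G,\ \inf_{u<z,\,v>z'}\pi_{u,v}\Big\}.
\]
For $x$ and $Y$ as in (2), identity \eqref{split} gives
\[
(1-\alpha)\gamma\Lambda_u(x)\ge-\alpha\gamma\Lambda_u(Y)\ge-\alpha(G(Y)+\kappa),
\]
that is, $\pi_{u,v}(x)\ge-AG(Y)$. So $U$ satisfies (2). Such a $Y$ exists for every $x$, so $U$ is a finite concave function on the plane. Moreover,
\begin{equation}\label{UG}
U=\min\{0,G\}\quad\text{on }K\cup\{x_1\ge z\}.
\end{equation}
Indeed, $\pi_{u,v}\ge0$ on $K$. For $x_1\ge z$ we have $\Lambda_u\ge G$, and hence $\pi_{u,v}\ge\gamma G\ge\min\{0,G\}$.

Set $B=U$ for $x_1<z$ and $B=G$ for $x_1\ge z$. Then $U\le B\le G$. On $\Omega\cap\{z\le x_1\le z'\}$ we have $G\le0$, so $B=U=G$ there. This proves (1) and (2).

To check \eqref{conc}, assume that $y'_1\le y_1$. If $x_1\ge z$, it follows from $B\le G$. Let $x_1<z$, so that $B=U$ at $x$ and $y'$. If $y_1\le z'$, then also $B(y)=U(y)$, and the concavity of $U$ applies. Let $y_1>z'$, and put
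\[
x(t)=ty+(1-t)y',\qquad \phi(t)=U(x(t))-tG(y)-(1-t)U(y').
\]
We need $\phi(\beta)\ge0$. Since $\phi$ is concave and $\phi(0)=0$, it suffices to find $t\in[\beta,1]$ with $\phi(t)\ge0$. Note that
\begin{equation}\label{phi}
\phi(t)=(1-t)(G-U)(y')-(G-U)(x(t)).
\end{equation}
If $[x,y]$ meets $\Omega\cap\{z\le x_1\le z'\}$, then at such a point the last term vanishes and we are done.

Otherwise $[x,y]$ meets the graph of $\omega$ at points $P_u=x(t)$ and $P_v=x(t')$, with $u<z$, $v>z'$, and $\beta\le t<t'\le1$. Then $P_u=\beta'P_v+(1-\beta')y'$, where $\beta'=t/t'\ge t\ge\alpha$. We have $(1-\beta')\Lambda_u(y')=-\beta'\Lambda_u(P_v)$ and $G(P_v)=\gamma\Lambda_u(P_v)-\kappa$. Therefore
\[
\beta'G(P_v)+(1-\beta')\pi_{u,v}(y')=\kappa\big((1-\beta')A-\beta'\big)\le0.
\]
Since $U\le\pi_{u,v}$, it follows that
\[
G(P_u)=\beta'G(P_v)+(1-\beta')G(y')\le(1-\beta')(G-U)(y')\le(1-t)(G-U)(y').
\]
By \eqref{UG}, $U(P_u)=0$, so \eqref{phi} gives $\phi(t)\ge0$.
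\end{proof}

We will use this lemma in two settings, each with a lower curve $x^t=(t,\omega_0(t))$ and two shifts $d_\pm$:
\begin{align*}
\text{(P)}\qquad&\omega(t)=t^2+1,&&\omega_0(t)=t^2,&&d_-=s,&&d_+=1/s;\\
\text{(E)}\qquad&\omega(t)=e^t,&&\omega_0(t)=0,&&d_-=Ah,&&d_+=Ah+h.
\end{align*}
In both, $d_-=\alpha d_+$ and
\begin{equation}\label{jump}
(1-\alpha)x^t+\alpha P_{t+d_+}=P_{t+d_-}.
\end{equation}
For $0\le z'-z\le d_+-d_-$, let
\begin{equation}\label{f}
f(t)=\begin{cases}
0,&t\le z'-d_+,\\
-Ag(t+d_+),&z'-d_+\le t\le z-d_-,\\
G(x^t),&t\ge z-d_-.
\end{cases}
\end{equation}

\begin{lemma}\label{master}
In either setting, let $\vf,\psi$ be as in Lemma~\ref{ind}, with $\psi\ge\omega_0(\vf)$ and $\av{\vf}{X}\le z'$. Then
\[
\av{f(\vf)+(\psi-\omega_0(\vf))\chi_{\{\vf\ge z\}}}{X}\le0.
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{ind} and~\ref{B}(1), it is enough to show that $B(t,y)\ge f(t)$ for $t<z$ and $\omega_0(t)\le y\le\omega(t)$.

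Applying $G$ to \eqref{jump} gives $(1-\alpha)G(x^t)+\alpha g(t+d_+)=g(t+d_-)$. Hence $f$ is continuous, and $f(t)\le\min\{0,G(x^t)\}$ on the middle interval in \eqref{f}. In both settings $G(x^t)$ decreases for $t\le z$, so this inequality holds for all $t\le z$.

Next we find $Y\in K$ with $(1-\alpha)x^t+\alpha Y\in K$ and $-AG(Y)=f(t)$. By convexity, the signed height of $(1-\alpha)x^t+\alpha P_r$ above the graph of $\omega$ increases with $r\ge t$. By \eqref{jump}, it vanishes at $r=t+d_+$. So we may take $Y=P_{z'}$ on the first interval in \eqref{f}, and $Y=P_{t+d_+}$ on the second. For $z-d_-\le t<z$, define $Y$ by $(1-\alpha)x^t+\alpha Y=P_z$. Its first coordinate $r=t+(z-t)/\alpha$ is at most $t+d_+$, so $Y$ lies on or above $P_r$. Also $-AG(Y)=G(x^t)$.

The same $Y$ serves for every point $(t,y)$ above $x^t$, where $G$ is only larger. Lemma~\ref{B}(2) completes the proof.
\end{proof}

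\section{The weak form of the John--Nirenberg inequality}\label{weak}

In this section we work in setting (P), where $g(t)=(t-z)(t-z')$ and $G(x^t)=g(t)-1$. If $\|\vf\|_{\BMO(\T)}\le1$, then
\begin{equation}\label{P}
\av{f(\vf)}{X}\le0\qquad\text{whenever }0\le z'-z\le D\text{ and }\av{\vf}{X}\le z'.
\end{equation}
For $\T$-simple $\vf$ this is Lemma~\ref{master} with $\psi=\vf^2$. In general, we pass to the conditional expectations of $\vf$ with respect to $\T_m$, which have no larger norm and converge in $L^2$. Put
\[
H(u)=\av{(\vf-u)_+^2}{X}.
\]

\begin{lemma}\label{decay}
Let $\|\vf\|_{\BMO(\T)}\le1$ and $u\ge\av{\vf}{X}-1/s$. Then
\begin{equation}\label{H}
H\Big(u+D+\sigma-\frac1\sigma\Big)\le\frac{\alpha}{\sigma^2}\,H(u),\qquad s\le\sigma\le1,
\end{equation}
and
\begin{equation}\label{H1}
H(u)\le L\av{(\vf-u)_+}{X}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $u=0$. The choice $z=s$, $z'=1/s$ in \eqref{P} gives $f(t)=t_+^2-Lt_+$, which proves \eqref{H1}.

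Inequality \eqref{H} is trivial for $\sigma=s$. For $\sigma>s$, put $\tau=s/\sigma<1$, $d=1/\sigma-\sigma$, and $a=D-d$. Define a monic quadratic $g$ by
\[
(1-\tau^2)(g(t)-1)=(t-a)^2-\tau^2t^2.
\]
Expanding, we find
\begin{equation}\label{gshift}
(1-\tau^2)g(t+1/s)=(1-\tau^2)t^2+2(1-\tau)dt-(1-\tau)^2(1-\sigma^2).
\end{equation}
The right side is non-positive at $t=0$ and at $t=-d$. Hence $g$ has real roots $z\le1/s-d$ and $z'\ge1/s$. Since $d+(1-\tau^2)\sigma=\tau D$, the quadratic formula gives
\[
z'-z=\frac{2\sqrt{\tau dD}}{1+\tau}\le\sqrt{dD}\le D.
\]
Thus \eqref{P} applies. Using \eqref{gshift} on the middle interval, which lies in $[0,\infty)$, we get
\[
\tau^2t_+^2+(1-\tau^2)f(t)=\begin{cases}
\tau^2t_+^2,&t\le z'-1/s,\\[2pt]
\dfrac{\tau^2(1-\sigma^2)}{1-\alpha}(t-\sigma+s)^2,&z'-1/s\le t\le z-s,\\[6pt]
(t-a)^2,&t\ge z-s.
\end{cases}
\]
As $z-s\le a$, this function is at least $(t-a)_+^2$ everywhere. Substituting $t=\vf$ and integrating gives $H(a)\le\tau^2H(0)$.
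\end{proof}

Every $\lambda\ge2$ can be written as
\begin{equation}\label{param}
\lambda=kD+\rho+\sigma,\qquad s\le\rho\le1/s,\quad\sigma=\min\{\rho,1/\rho\},
\end{equation}
where $k\ge0$ is an integer and either $k\ge1$ or $\rho\ge1$. For all such $k$ and $\rho$, the definitions give
\begin{equation}\label{VW}
(1+\sigma^2)W(kD+\rho+\sigma)=\frac{\alpha^k}{1+\rho^2}=V(kD+\rho).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tree}]
First let $\vf$ be real, $u\ge\av{\vf}{X}-1/s$, $\lambda\ge1$, and $\av{\vf}{E}\ge u+\lambda$. We claim that
\begin{equation}\label{EH}
\mu(E)\le W(\lambda)H(u).
\end{equation}
The Cauchy--Schwarz inequality gives $r^2\mu(E)\le H(u+\lambda-r)$ for every $r>0$. If $\lambda\le2$, take $r=\lambda$. Otherwise use \eqref{param} and take $r=\rho+1/\rho$.

If $\rho\ge1$, then $\lambda-r=kD$, and $k$ applications of \eqref{H} with parameter $1$ give $r^2\mu(E)\le\alpha^kH(u)$. If $\rho<1$, then $\lambda-r=kD+\rho-1/\rho$. Applying \eqref{H} once with parameter $\rho$ and $k-1$ times with parameter $1$ gives $r^2\mu(E)\le\alpha^k\rho^{-2}H(u)$. In view of \eqref{VW}, this proves \eqref{EH}.

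Now let $\vf$ take values in a Banach space with norm $|\cdot|$, and put $\psi=|\vf-\av{\vf}{X}|$. On each $J\in\T$, the function $\psi$ differs from the constant $|\av{\vf}{J}-\av{\vf}{X}|$ by at most $|\vf-\av{\vf}{J}|$. Hence $\|\psi\|_{\BMO(\T)}\le1$ and $\av{\psi}{X}\le1$. Applying \eqref{EH} to $\psi$ with $u=0$ proves \eqref{sets}.

For the one-sided bound, let $\av{\vf}{X}=0$ and $E=\{\vf\ge\lambda\}$. Chebyshev's inequality for $\vf+1/\lambda$ gives $\mu(E)\le1/(1+\lambda^2)$, which settles $s\le\lambda\le1/s$. For $\lambda>1/s$, write $\lambda=kD+\rho$ with $k\ge1$ and $s\le\rho\le1/s$, and let $\sigma=\min\{\rho,1/\rho\}$. Then \eqref{EH} with $u=-\sigma$ gives
\[
\mu(E)\le W(\lambda+\sigma)(1+\sigma^2)=V(\lambda).
\]
Finally, for $0<\lambda<s$, let $\psi=(\lambda-\vf)_+$. By \eqref{H1} for $\lambda-\vf$,
\[
\av{\psi}{X}^2\le(1-\mu(E))\av{\psi^2}{X}\le(1-\mu(E))L\av{\psi}{X}.
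\]
Since $\av{\psi}{X}\ge\lambda$, we obtain $\mu(E)\le1-\lambda/L$.
\end{proof}

We turn to the optimizers, and so let $\alpha=2^{-n}$. To \emph{mix} two functions on $Q$ with weights $\theta$ and $1-\theta$, cut $Q$ parallel to a face into slabs of these measures. Then place a rescaled copy of the corresponding function on each maximal dyadic cube of each slab. Every dyadic cube either lies in one of the copies or carries a convex combination of the two distributions. We also need sets whose dyadic densities avoid an interval.

\begin{lemma}\label{gap}
Let $\frac{\alpha}{1+\alpha}\le\theta_0\le\frac12$ and $\Theta=[0,\theta_0]\cup[1-\theta_0,1]$. For every $\theta\in\Theta$ there is $E\subset Q$ with $|E|=\theta$ and $\av{\chi_E}{J}\in\Theta$ for all dyadic $J\subset Q$.
\end{lemma}

\begin{proof}
The case $\theta_0=1/2$ is trivial, so let $\theta_0<1/2$ and $N=2^n$. We build a $\Theta$-valued dyadic martingale starting at $\theta$. If its value on a cube lies in $[0,\theta_0)$, give the children the values $0$ or $\theta_0$, except for at most one child, which gets an intermediate value. If the value is $\theta_0$, give one child $1-\theta_0$ and the others
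\[
\frac{(N+1)\theta_0-1}{N-1}\in[0,\theta_0).
\]
Treat values in $[1-\theta_0,1]$ symmetrically.

The martingale converges almost everywhere. Each visit to $\theta_0$ or $1-\theta_0$ is followed by a jump of size at least $(1-2\theta_0)/(N-1)$, so almost every path makes finitely many such visits. After its last visit, a path avoids $0$ and $1$ only by choosing the exceptional child at every step, which has probability zero. Hence the limit is an indicator function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds follow from Theorem~\ref{tree}, so it remains to attain them.

Let $s\le\rho\le1/s$ and $\sigma=\min\{\rho,1/\rho\}$. Take $E$ from Lemma~\ref{gap} with $\theta_0=\sigma^2/(1+\sigma^2)$ and $|E|=1/(1+\rho^2)$. The function $\vf_0=(\rho+1/\rho)\chi_E-1/\rho$ has mean $0$, second moment $1$, and norm $1$. Define $\vf_{k+1}$ as a rescaled copy of $D+\vf_k$ on one child of $Q$, and as $-s$ on the others. The three properties persist, because
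\[
\alpha D-(1-\alpha)s=0,\qquad\alpha(D^2+1)+(1-\alpha)s^2=1.
\]
Since $\vf_k=kD+\rho$ on a set of measure $\alpha^k/(1+\rho^2)$, the bound $V(\lambda)$ is attained for all $\lambda\ge s$. For $\lambda<s$ it is attained by $\lambda-L\chi_E$, where $E$ comes from Lemma~\ref{gap} with $\theta_0=s/L$ and $|E|=\lambda/L$.

For $W$, first take $\lambda\ge2$ as in \eqref{param}. Let $\psi$ be the mixture of $\sigma+\vf_k$, with weight $1/(1+\sigma^2)$, and $0$. A mixture of these two functions with any weight $\theta$ has variance
\[
\theta(1+\sigma^2)-\theta^2\sigma^2=1-(1-\theta)(1-\theta\sigma^2)\le1.
\]
So $\|\psi\|_{\BMO^d}\le1$ and $\av{\psi^2}{Q}=1$. By \eqref{VW}, $\psi=\lambda$ on a set of measure $W(\lambda)$. For $1\le\lambda\le2$, the function $\psi=\lambda\chi_E$ with $|E|=\lambda^{-2}$ has the same properties.

Now place copies of $\psi$ on half of the children of $Q$ and copies of $-\psi$ on the other half. The resulting function has mean $0$, second moment $1$, and norm $1$, and it attains $W(\lambda)$. The example for $\lambda=1$ also serves for $\lambda<1$. Mixing these functions with $0$ gives equality in \eqref{sets} for the smaller values of $\Delta_{2,Q}$.
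\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Write $\ve=\ve_0^\alpha$ and note that $\ve=(h/2)/\sinh(h/2)<1$. The function $\ve\lambda+\log W(\lambda)$ increases on $[0,1]$, is convex on $[1,L]$, and is $D$-periodic on $[2,\infty)$. At $\lambda=D+2\sigma\in[L,D+2]$ it equals
\[
2\ve\sigma-2\log(1+\sigma^2)\le\ve(1+\sigma^2)-\sigma^2\le\ve.
\]
Hence its maximum is $\ve$, attained at $\lambda=1$. By periodicity, the rate $\ve$ cannot be increased.
\end{proof}

\begin{remark}\label{recover}
The case $\sigma=1$ of \eqref{H} implies the inequality of Theorem~\ref{old} on any $\alpha$-tree. Let $\vf$ be $\T$-simple with mean $0$ and norm at most $1$, and let $R(y)=e^y-1-y-y^2/2$. Integrating $H(u+D)\le\alpha H(u)$ against $e^{\ve u}$ over $u\ge-1/s$ gives
\[
\av{R_+(\ve(\vf+s))}{X}\le\alpha\av{R_+(\ve(\vf+1/s))}{X}.
\]
Since $R$ is increasing, the same holds with $R$ in place of its positive part $R_+$. Expanding yields $(e^{s\ve}-\alpha e^{\ve/s})\av{e^{\ve\vf}}{X}\le1-\alpha$. Fatou's lemma removes the assumption of simplicity.
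\end{remark}

\section{The John--Nirenberg constant for $p$-oscillations}\label{pp}

We now work in setting (E), where $G(x^t)=-\ell(t)$ and the function \eqref{f} is non-positive. Fix $p>1$ and let $\alpha$ be small. Implied constants depend only on $p$, and $o(1)$ refers to $\alpha\to0$, uniformly in the index $k\ge0$. Put
\[
\Phi(t)=|t|^p,\qquad a_k=(k-A)h,\qquad\theta_k=(k+1)^{p-2},
\]
\[
b_k=(1-\alpha)\sum_{j\ge0}\alpha^j\Phi(a_{k+j}),\qquad b_k'=(1-\alpha)\sum_{j\ge0}\alpha^j\Phi'(a_{k+j}).
\]
Thus $b_0=S_p(\alpha)^p\sim\alpha h^p$. The main step is to bound $\Phi$ from below by a combination of the functions \eqref{f} that touches it at every $a_k$.

\begin{lemma}\label{minor}
For small $\alpha$ there are an affine function $T_0$, a sequence $c_k$ decreasing to $0$, and numbers $kh\le z_k\le z_k'\le(k+1)h$ such that $T_0(0)+c_0=b_0$ and
\begin{equation}\label{min}
T_0-\sum_{k\ge0}(c_k-c_{k+1})f_k\le\Phi+\gamma\quad\text{on }\mathbb R.
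\end{equation}
Here $f_k$ is the function \eqref{f} for $z_k,z_k'$. The constant $\gamma$ is $0$ if $p<3$, and $\gamma\le b_0\alpha^{2/(p-2)}h^{O(1)}$ if $p\ge3$.
\end{lemma}

\begin{proof}
Let $R_k(\tau)=\Phi(a_k+\tau)-\Phi(a_k)-\Phi'(a_k)\tau$. We use the standard estimates
\begin{equation}\label{breg}
R_k(\tau)\asymp\tau^2(|a_k|+|\tau|)^{p-2},\qquad
|\Phi'(a_k+\tau)-\Phi'(a_k)|\asymp|\tau|(|a_k|+|\tau|)^{p-2}.
\end{equation}
In particular, for $|\tau|\le h$,
\begin{equation}\label{low}
R_k(\tau)\gtrsim\tau^2\theta_k/h\qquad\text{unless }p>2,\ k=0,\text{ and }|\tau|<1/2.
\end{equation}
Define
\[
\rho_k=\alpha h^{p+1}\theta_k,\qquad c_k=\alpha^k\rho_k,\qquad w_k=c_k-c_{k+1}>0,
\]
\[
T_k(t)=b_k+b_k'(t-kh)-\rho_k(1+t-kh).
\]
Clearly $T_0(0)+c_0=b_0$.

\emph{Step 1: $T_k\le\Phi$.} Summing \eqref{breg} at $\tau=jh$ with the weights $(1-\alpha)\alpha^j$ gives
\[
b_k=\Phi(a_k)+\Phi'(a_k)Ah+O(\alpha h^p\theta_k),\qquad b_k'=\Phi'(a_k)+O(\alpha h^{p-1}\theta_k).
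\]
Consequently,
\begin{equation}\label{T}
(\Phi-T_k)(a_k+\tau)=R_k(\tau)+\rho_k(\xi_k+\eta_k\tau),\qquad\xi_k,\eta_k=1+o(1).
\end{equation}
This is non-negative for $\tau\ge-1/2$. For $\tau\le-1/2$, convexity and \eqref{low} give $R_k(\tau)\ge2|\tau|R_k(-1/2)\gtrsim|\tau|\theta_k/h$, which dominates $2\rho_k|\tau|$.

\emph{Step 2: the choice of $z_k,z_k'$.} Put $\ell_k=(T_{k+1}-T_k)/w_k$ and $g_k(t)=e^t-\ell_k(t)$. For $0\le\tau\le h$, \eqref{T} gives
\[
w_kg_k(kh+\tau)=R_{k+1}(\tau+Ah-h)-R_k(\tau+Ah)+(1+o(1))\rho_ke^\tau+O(h\rho_k).
\]
Let $\zeta=h-\sqrt h$. After division by $h^p\theta_k$, the last term is $o(1)$. By \eqref{breg}, the absolute values of the first three terms are then as follows:
\[
\begin{array}{c|ccc}
\tau=0&\asymp1&o(1)&o(1)\\
\tau=\zeta&o(1)&\asymp1&o(1)\\
\tau=h&o(1)&\asymp1&\asymp h
\end{array}
\]
So $g_k$ is positive at $kh$ and $(k+1)h$, and negative at $kh+\zeta$. Its roots therefore satisfy
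\[
kh<z_k<kh+\zeta<z_k'<(k+1)h,
\]
and $\ell_k$ is the secant of $e^t$ through them.

\emph{Step 3: proof of \eqref{min}.} The middle interval $I_k$ of $f_k$ lies in $(a_k+\zeta-h,a_k+\zeta)$, so these intervals are disjoint and ordered. To the left of $I_k$ we have $f_k=0$, and to the right $-w_kf_k=T_{k+1}-T_k$. Outside $\bigcup I_k$, the left side of \eqref{min} is thus one of the $T_k$, and Step 1 applies.

On $I_k$ it equals $T_k(t)+Aw_kg_k(t+d_+)$. Put $\beta_k(t)=T_k(t)+c_ke^t$ and $q(\tau)=e^\tau-1-\tau$. Then
\[
w_kg_k=\beta_k-\beta_{k+1},\qquad\beta_k(kh+\tau)=b_k+b_k'\tau+\rho_kq(\tau).
\]
By \eqref{jump}, $(1-\alpha)T_k(t)+\alpha\beta_k(t+d_+)=\beta_k(t+d_-)$. Hence at $t=a_k+\tau\in I_k$ the left side of \eqref{min} is
\[
\frac{\beta_k(kh+\tau)-\alpha\beta_{k+1}((k+1)h+\tau)}{1-\alpha}
=\Phi(a_k)+\Phi'(a_k)\tau+\frac{\rho_k-\alpha\rho_{k+1}}{1-\alpha}\,q(\tau).
\]
The last term is at most $\rho_k\tau^2e^{\tau_+}\le\tau^2\theta_kh^{p+1}e^{-\sqrt h}$. By \eqref{low}, it does not exceed $R_k(\tau)$, except possibly when $p>2$, $k=0$, and $|\tau|<1/2$.

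In that case the last term is at most $2\rho_0\tau^2$. If $p<3$, then $\rho_0=\alpha h^{p+1}=o((Ah)^{p-2})$, so it is still at most $R_0(\tau)$ by \eqref{breg}. If $p\ge3$, we use $R_0(\tau)\gtrsim|\tau|^p$ to get
\[
2\rho_0\tau^2-R_0(\tau)\lesssim\rho_0^{p/(p-2)}\le b_0\alpha^{2/(p-2)}h^{O(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ptree}]
Conditional expectations do not increase the $\BMO^p(\T)$ norm, so by Fatou's lemma we may assume that $\vf$ is $\T$-simple. Let
\[
C=\max_{J\in\T}\av{e^{\vf-\av{\vf}{J}}}{J}.
\]
Choose $J$ attaining the maximum, and normalize $\av{\vf}{J}=0$. Lemma~\ref{master} applies to $\vf$ and $\psi=e^\vf/C$ on the subtree with root $J$. Since $\av{\psi}{J}=1$, it gives
\[
-\av{f_k(\vf)}{J}\ge\av{\psi\chi_{\{\vf\ge z_k\}}}{J}\ge1-e^{z_k}/C.
\]
We keep $M$ terms of the series in \eqref{min}, which is legitimate since $f_k\le0$, and average over $J$:
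\[
\ve^p+\gamma\ge T_0(0)+\sum_{k<M}w_k\Big(1-\frac{e^{Mh}}C\Big)\ge b_0-c_M-\frac{c_0e^{Mh}}C.
\]
For a suitable $C_p$, our assumption implies $\ve^p+\gamma<b_0$. Choosing $M$ with $c_M<b_0-\ve^p-\gamma$ bounds $C$ in terms of $\alpha$, $p$, and $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pdyadic}]
Let $\alpha=2^{-n}$. The lower bounds for $\ve_0^d(n,p)$ come from Theorem~\ref{ptree}. The staircase equal to $a_k$ on $(0,2^{-k})^n\setminus(0,2^{-k-1})^n$ has norm $S_p(\alpha)$, and its exponential is not integrable. Hence $\ve_0^d(n,p)\le S_p(\alpha)$, which settles the case $p<3$.

For $p\ge3$ we improve the staircase by perturbing its steps at random. Let
\[
\delta=\alpha^{1/(p-2)},\qquad\eta=\delta^2/4,\qquad h'=h-\log\big((1-\eta)\cosh\delta\big)=h-\eta+O(\eta^2).
\]
Define $\vf$ recursively. It equals $-Ah'$ on all children of $Q$ but one, and on that child it is a copy of $h'+\psi$. The function $\psi$ is a copy of $\delta+\tilde\vf$ on half of the children of $Q$, and of $-\delta+\tilde\vf$ on the other half. Finally, $\tilde\vf$ is the mixture of $\vf$ and $0$ with weights $1-\eta$ and $\eta$.

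The recursion terminates almost everywhere, and the number of rounds has a geometric tail. So $\vf$ has finite moments of all orders, and the recursion shows that $\vf$, $\psi$, and $\tilde\vf$ have mean zero. Since $\alpha e^{h'}(1-\eta)\cosh\delta=1$, it also gives
\[
\av{e^\vf}{Q}\ge(1-\alpha)e^{-Ah'}+\av{e^\vf}{Q},
\]
so $e^\vf$ is not integrable. On any dyadic cube, up to an additive constant, $\vf$ is distributed either as $\psi$ or as a mixture of $\vf$ and $0$. Therefore
\[
\|\vf\|_{\BMO^{d,p}}^p=\max\{\av{\Phi(\vf)}{Q},\av{\Phi(\psi)}{Q}\}.
\]

Let $\Sigma_k$ be a sum of $k$ independent random signs. By construction,
\begin{align*}
\av{\Phi(\vf)}{Q}={}&(1-\alpha)\sum_{k\ge0}\alpha^k(1-\eta)^k\,\mathbb E\Phi\big((k-A)h'+\delta\Sigma_k\big)\\
&+\eta\sum_{k\ge1}\alpha^k(1-\eta)^{k-1}\,\mathbb E\Phi(kh'+\delta\Sigma_k).
\end{align*}
By Taylor's formula and symmetry, deleting the terms $\delta\Sigma_k$ changes the total by $O(\eta\alpha h^{p-2})$. After this deletion the first line equals $(h'/h)^pb_0-\eta\alpha(h')^p(1+O(\alpha))$, and the second equals $\eta\alpha(h')^p(1+O(\alpha))$. Thus
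\begin{equation}\label{gain}
\av{\Phi(\vf)}{Q}=b_0\Big(1-\frac{p\eta}h+O\Big(\frac\eta{h^2}\Big)\Big).
\end{equation}
Taylor's formula also gives
\[
\av{\Phi(\psi)}{Q}\le(1-\eta)\av{\Phi(\vf)}{Q}+O(\eta)\av{(|\vf|+\delta)^{p-2}}{Q}.
\]
Because $p\ge3$, the last average is
\[
O\big(\delta^{p-2}+(Ah)^{p-2}+\alpha h^{p-2}\big)=O(\alpha h^{p-2})=o(b_0).
\]
So $\av{\Phi(\psi)}{Q}\le\av{\Phi(\vf)}{Q}$ for large $n$, and \eqref{gain} yields
\[
1-\frac{\ve_0^d(n,p)}{S_p(\alpha)}\gtrsim\frac{\alpha^{2/(p-2)}}h.
\]
Together with Theorem~\ref{ptree}, this proves the assertion for $p\ge3$. The final asymptotic formula follows from $b_0\sim\alpha h^p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{isvz}
P. Ivanisvili, D. Stolyarov, V. Vasyunin, P. Zatitskiy. Bellman function for extremal problems in BMO II: evolution. \emph{Mem. Amer. Math. Soc.} 255 (2018), no.~1220.
\bibitem{jn}
F. John, L. Nirenberg. On functions of bounded mean oscillation. \emph{Comm. Pure Appl. Math.} 14 (1961), 415--426.
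\bibitem{kor}
A. Korenovskii. On the connection between mean oscillation and exact integrability classes of functions. \emph{Mat. Sb.} 181 (1990), 1721--1727.
\bibitem{osv}
A. Os\c{e}kowski, L. Slavin, V. Vasyunin. The $\BMO\to{\rm BLO}$ action of the maximal operator on $\alpha$-trees. arXiv:1908.04028.
\bibitem{s}
L. Slavin. The John--Nirenberg constant of $\BMO^p$, $1\le p\le2$. arXiv:1506.04969.
\bibitem{sv0}
L. Slavin, V. Vasyunin. Sharp results in the integral-form John--Nirenberg inequality. \emph{Trans. Amer. Math. Soc.} 363 (2011), 4135--4169.
\bibitem{sv}
L. Slavin, V. Vasyunin. Inequalities for BMO on $\alpha$-trees. arXiv:1501.00097.
\bibitem{sv2}
L. Slavin, V. Vasyunin. The John--Nirenberg constant of $\BMO^p$, $p>2$. arXiv:1601.03848.
\bibitem{svz}
D. Stolyarov, V. Vasyunin, P. Zatitskiy. Monotonic rearrangements of functions with small mean oscillation. arXiv:1506.00502.
\bibitem{vv}
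V. Vasyunin, A. Volberg. Sharp constants in the classical weak form of the John--Nirenberg inequality. \emph{Proc. Lond. Math. Soc.} (3) 108 (2014), 1417--1434.
\bibitem{free}
\emph{The John--Nirenberg inequality is dimension-free.} Preprint, arXiv:2612.49131.
\end{thebibliography}

\end{document}
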